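# Lectures on the Modes of a Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-relativistic effective theories assume that hard, soft, potential and ultrasoft momenta account for the whole threshold expansion. These notes prove this for two heavy particles, at any number of loops and to all powers of the velocity $v$. The proof covers current correlators and off-shell Green functions in which the heavy lines do not annihilate. For three or more heavy particles the assumption is false. A threshold of $N$ particles has exactly $2N$ modes, with momenta $m,\ mv^2,\ mv,\ mv^{1/2},\dots,\ mv^{2^{2-N}}$. Explicit four-dimensional graphs with ordinary propagators reach the last of these scales, and have a threshold exponent with denominator $2^{N-1}$.

## Prelude

Imagine that an auditor is sent to inspect non-relativistic QCD. She is shown four ledgers, labelled hard, soft, potential and ultrasoft, and is assured that every loop momentum of every diagram has been entered in one of them. She asks why there is no fifth. A heavy particle of momentum $mv$ has energy $mv^2$, and that was reason enough to open an account for massless particles of momentum $mv^2$. But a massless particle of momentum $mv$ has energy $mv$, and a heavy particle with that energy has momentum $mv^{1/2}$. Where is this recorded? If it were, the same reasoning would call for $mv^{1/4}$, and so on without end. The owners reply that the books have balanced whenever anyone has checked.

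Who is right depends on the number of heavy particles. With two, the missing entries vanish at every order. With three, the first of them does not, and each further particle admits exactly one more scale.

The four modes were identified by Beneke and Smirnov [1] and built into the effective theories of [2]. Rothstein's TASI lectures [3] record that their sufficiency had been established only through two loops. The method of regions is now better understood. Besides the Euclidean limits [4], it has been derived for graph polynomials with positive coefficients [5]. Potential regions lie outside that class, because they arise from cancellations [6]. Jantzen [7] proved the method for a list of regions that satisfies certain conditions, and verified them for a one-loop threshold integral.

There are also recent algorithms that search for the hidden regions of a given graph [8]. Ma [9] classified the facet regions of massless wide-angle scattering to all loops, and found a cascade of modes in heavy-to-light decays. I know of no all-loop classification at threshold.

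The first lecture states the result. The second proves that the integral is a sum over regions, and the third determines which regions survive. No step of the proof is left to the exercises.

## I. Lecture I: The List of Modes

### A. A Three-Body Example

Three scalars of equal mass are created at a vertex $i$ and absorbed at $o$. The first two meet at contact vertices $i'$ and $o'$. The third passes through a vertex $z$, which is joined to $i'$ and $o'$ by massless lines:

$$
i\rightrightarrows i'\rightrightarrows o'\rightrightarrows o,\qquad i\to z\to o,\qquad z\sim i',\quad z\sim o' . \tag{1}
$$

This graph has six loops. Let the loop through the massless lines be soft, so that an energy $\omega\sim mv$ flows through the middle pair. The non-analytic part of that pair is proportional to $\int d^3k/({\bf k}^2/m+i\omega)$, and it comes from $|{\bf k}|\sim mv^{1/2}$.

The middle loop counts as $v^{5/2}/v^2$ and the soft loop as $v^4/v^4$. The other four loops are potential and give $v^{20}/v^{12}$. The product is $v^{17/2}$, whereas the usual modes give only integer powers in four dimensions. We will find in Lecture III that, in units where the total energy is $3/2$, the graph contains the term

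$$
\frac{7\,\Gamma(3/4)^4}{49725\cdot 2^{45/4}\,\pi^9}\;v^{17/2}. \tag{2}
$$

Momenta of the form $\sqrt{m\omega}$ are familiar when $\omega$ is supplied from outside, as a pion mass, as $\Lambda_{QCD}$ or as the energy of an emitted photon [10]. In (1) there is no such extra parameter.

### B. The Diagrams

Take a connected graph containing $N$ oriented paths, which carry the heavy particles from the initial to the final state. No path visits a vertex twice. Different paths may share vertices but not lines. I will call their lines *valence* lines. The other lines may be massless or massive, so closed heavy loops are allowed.

Write every mass as $m_e^2=\mu_e^2(1+v^2)$, with $\mu_e$ fixed. Along each path $\mu_e$ is a positive constant, and that amount of energy enters at one end of the path and leaves at the other. If $Q$ is the total energy and $M$ the threshold, then $v^2=M^2/Q^2-1>0$. In terms of Euclidean residual momenta $k_e=(\omega_e,{\bf k}_e)$ the denominators are

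$$
D_e=\begin{cases}k_e^2+2i\mu_e\omega_e+\mu_e^2v^2&\text{valence lines},\\ k_e^2+\mu_e^2(1+v^2)&\text{other lines.}\end{cases} \tag{3}
$$

Real Euclidean residual momenta $(v^2\theta,v{\bf p})$ may enter at any vertices on the paths. With none we have a current correlator. With them we have an amputated off-shell Green function.

The integral to be expanded is

$$
I(v)=\int\prod_{\rm loops}\frac{d^dk}{(2\pi)^d}\;\frac{\mathcal N}{\prod_eD_e^{\nu_e}} . \tag{4}
$$

The numerator is a rotation-invariant polynomial, which we treat one monomial at a time. I assume that the Schwinger representation converges absolutely for $(\nu,d)$ in some open set, and define $I$ elsewhere by analytic continuation, as usual [11].

### C. The $2N$ Modes

Here is the list, with entries (energy, momentum) in units of the mass:

$$
\begin{array}{lll}
\text{hard:}&(1,1),&\\
\text{light:}&(v^x,v^x),&x=2,\,1,\,\tfrac12,\dots,2^{2-N},\\
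\text{potential:}&(v^{2x},v^x),\quad&x=1,\,\tfrac12,\dots,2^{2-N}.
\end{array} \tag{5}
$$

For $N=1$ only the hard and ultrasoft modes remain. For $N=2$ these are the usual four.

To specify a *region*, pick a spanning tree and route the residual external momenta through it. The momenta of the remaining lines are the loop momenta. Give each of them a mode from (5), reserving light modes for massless lines and potential modes for valence lines. Potential gluons then appear as tree lines.

Every denominator now has a definite size $D_e\sim v^{2b_e}$. Choices with the same vector $b$ count as one region. Its contribution $I_b$ is obtained by expanding the integrand in $v$ at fixed rescaled loop momenta and integrating every term over all momenta, with $\nu$ and $d$ as regulators.

I will prove three statements.

**(i) The list is complete.** For every graph of Section I B and generic $(\nu,d)$,

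$$
I(v)\sim\sum_{\rm regions}I_b(v)\qquad(v\to0) \tag{6}
$$

to all powers of $v$. Laurent coefficients at integer $\nu$ and $d=4$ may be taken term by term. For $N\ge2$ they contain only logarithms and integer powers of $v^{2^{2-N}}$.

**(ii) The list is minimal.** For each $N$, every mode in (5) is needed in (6) for some graph.

**(iii) The last scale occurs with ordinary propagators.** For each $N\ge3$ there is a scalar correlator graph with all $\nu_e=1$ which in four dimensions contains, with a finite non-zero coefficient, the term

$$
(M^2-Q^2)^{\sigma_N},\qquad \sigma_N=6N-16+\frac{9}{2^{N-1}} . \tag{7}
$$

### D. Counting Distances

The following picture is only motivation, but the proof follows it closely.

A massless loop of size $v^{-x}$, with $x\le1$, needs something to set its scale. The only candidate is the distance between two heavy particles. The loop lasts a time $v^{-x}$, during which a heavy particle spreads over just $v^{-x/2}$, so those two particles cannot meet while it is present. To excite the momentum $v^{x/2}$, two particles must lie within $v^{-x/2}$ of each other, and so a third is required.

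Repeating the argument gives clusters inside clusters. With $N$ particles there can be at most $N-1$ widely different distances.

**Exercise 1.1.** Write the middle pair in (1) as a dispersion integral over its invariant mass $2m+\delta$. Show that the new region corresponds to $\delta\sim mv$.

## II. Lecture II: The Method of Regions at Threshold

### A. Smearing the Schwinger Parameters

The Schwinger representation is

$$
I=\int\prod_e\frac{d\alpha_e\,\alpha_e^{\nu_e-1}}{\Gamma(\nu_e)}\,Z(\alpha,v),\qquad
Z=\int\prod\frac{d^dk}{(2\pi)^d}\,\mathcal N\,e^{-\sum_e\alpha_eD_e}. \tag{8}
$$

At large $\alpha$ the function $Z$ develops narrow ridges, and this is why potential regions are hidden. We can remove the ridges without changing the integral. Choose a smooth, non-zero $\psi\ge0$ with compact support in $(1,2)$, and put

$$
F(\alpha,v)=\int\prod_e\frac{du_e}{u_e}\,\psi(u_e)\;Z(u_1\alpha_1,u_2\alpha_2,\dots,v). \tag{9}
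$$

Replacing $Z$ by $F$ in (8) multiplies it by $\prod_e\tilde\psi(\nu_e)$, where $\tilde\psi(\nu)=\int du\,u^{-\nu-1}\psi(u)$. By taking $\psi$ narrow we keep $\tilde\psi\neq0$ on any given bounded set of $\nu$.

In effect each exponential has been replaced by $h(z)=\int du\,u^{-1}\psi(u)e^{-uz}$, which also decays along the imaginary axis. The propagator and its derivatives are recovered from

$$
\int_0^\infty d\alpha\,\alpha^{\nu+j-1}h^{(j)}(\alpha D)=\Gamma(\nu)\,\tilde\psi(\nu)\,\partial_D^jD^{-\nu}. \tag{10}
$$

This is a smooth scale decomposition of the kind used in Littlewood–Paley theory.

### B. The Relevant Variables

Associate with each line a distance $r_e=\alpha_e^{1/2}$ and a time $\tau_e$. For a non-valence line $\tau_e=r_e$. For a valence line we may choose either $\tau_e=r_e$ or $\tau_e=r_e^2$. Define $\hat{\bf k}_e=r_e{\bf k}_e$ and $\hat\omega_e=\tau_e\omega_e$.

Route spatial momenta with a spanning tree $T$ and energies with a spanning tree $T'$. On the respective tree lines,

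$$
\hat{\bf k}_e=\sum_{f\notin T}\pm\frac{r_e}{r_f}\hat{\bf k}_f+(vr_e)\,{\bf p}_e,\qquad
\hat\omega_e=\sum_{f\notin T'}\pm\frac{\tau_e}{\tau_f}\hat\omega_f+(v^2\tau_e)\,\theta_e . \tag{11}
$$

The sums run over lines $f$ whose fundamental cycle contains $e$. The constants ${\bf p}_e$ and $\theta_e$ describe the external flow through $e$.

Now $\alpha_eD_e$ is the sum of $\hat{\bf k}_e^2$, a mass term, and

$$
z_e=\begin{cases}
\hat\omega_e^2&\text{non-valence},\\
\hat\omega_e^2+2i\mu_er_e\hat\omega_e&\text{valence, }\tau_e=r_e,\\
r_e^{-2}\hat\omega_e^2+2i\mu_e\hat\omega_e&\text{valence, }\tau_e=r_e^2.
\end{cases} \tag{12}
$$

The mass term is $\mu_e^2(vr_e)^2$ on valence lines and $\mu_e^2r_e^2(1+v^2)$ on the others. Therefore

$$
F=W\,\Phi,\qquad W=W_{\mathcal N}\prod_{f\notin T}r_f^{1-d}\prod_{f\notin T'}\tau_f^{-1}. \tag{13}
$$

The monomial $W_{\mathcal N}$ comes from rescaling the numerator. The function $\Phi$ depends only on two kinds of variables.

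- The *mild* variables are $v$, the ratios $r_e/r_f$ and $\tau_e/\tau_f$ in (11), and the factors $r_e$ or $1/r_e$ in (12).
- The *damping* variables are $vr_e$ for valence lines and for lines with ${\bf p}_e\ne0$, $v^2\tau_e$ for lines with $\theta_e\neq0$, and $r_e$ for massive non-valence lines.

Treat all these as independent. *Then $\Phi$ is smooth when they range over $[0,\infty)$. Together with all its derivatives, it falls faster than any power of the damping variables, uniformly when the mild ones are bounded.*

To prove this, do the spatial integrals first, at fixed $u$. The exponent $\sum_eu_e\hat{\bf k}_e^2$ contains each integration variable $\hat{\bf k}_f^2$ with $u_f\geq1$, so its matrix is at least the identity. The result is a product of the determinant to the power $-(d-1)/2$, a polynomial in the inverse matrix and the variables, and the exponential of minus the minimum of the exponent. It is smooth in $u$ and in the variables, and entire in $d$. For bounded ratios, (11) shows that the minimum is at least a positive constant times $\sum_e(vr_e)^2{\bf p}_e^2$. With the mass terms, this gives Gaussian decay in all damping variables except the $v^2\tau_e$.

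Next do the $u$ integrals. The remaining factor is $\prod_ee^{-u_ez_e}$, with ${\rm Re}\,z_e\ge0$. Since $\psi$ has compact support, integration by parts gives any power of $\prod_e(1+|z_e|)^{-1}$. In each case of (12), $|z_e|\ge c|\hat\omega_e|$ for $|\hat\omega_e|\ge1$, with $c>0$. The integrand thus falls rapidly in every $\hat\omega_e$.

The energy integration variables are among the $\hat\omega_e$, and by (11) each $v^2\tau_e\theta_e$ is a bounded combination of them. So the energy integral converges and falls rapidly in $v^2\tau_e$. Derivatives bring down only polynomial factors and obey the same bounds. This proves the claim.

### C. Sectors

Use the coordinates $\rho_e=\ln r_e$ and $\ell=\ln(1/v)\ge0$. Cut this half-space along the hyperplanes on which one of $r_e$, $vr_e$, $v^2r_e$, $r_e/r_f$ or $r_e^2/r_f$ equals one. Subdivide the pieces into simplicial cones with rational generators $w$. Each generator either has vanishing $\ell$ component or can be normalized to $w=(b,1)$. These cones play the role of Hepp sectors [11].

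In a given cone take $\tau_e=\max(r_e,r_e^2)$ on valence lines. Let $T$ and $T'$ be minimal spanning trees for the weights $r_e$ and $\tau_e$. Every mild variable is then at most one. Every damping variable stays on one side of one, and if it is large we use its inverse. By the rapid decay, $\Phi$ is smooth in this inverse down to zero.

Write $(\rho,\ell)=\sum_i\lambda_iw_i$ in terms of the generators of the cone. For a suitable common integer $q$, all these bounded variables are products of non-negative integer powers of the $e^{-\lambda_i/q}$. Hence

$$
F=e^{-\sum_i\kappa_{w_i}\lambda_i}\;\chi\big(e^{-\lambda_1/q},e^{-\lambda_2/q},\dots\big), \tag{14}
$$

where $\chi$ is smooth for all arguments in $[0,\infty)$. The exponent $\kappa_w$ comes from $W$ and is linear in $d$. It is the same in all cones containing $w$, since all minimal spanning trees have the same total weight.

Equation (14) is an identity outside the cone as well. For $w=(b,1)$, Taylor's theorem therefore gives

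$$
F(\hat\rho+b\ell,\ell)\sim\sum_{j\ge0}v^{\kappa_w+j/q}\,F_{b,j}(\hat\rho) \tag{15}
$$

at any fixed $\hat\rho$. This series may be differentiated term by term.

### D. Divergent and Scaleless Integrals

We need to integrate functions such as $F_{b,j}$, whose integrals may converge for no $\nu$. I will use integration by parts along the rays, following Nilsson and Passare and also Panzer [12].

Suppose that $U(\rho)$ is smooth, and that for every $\gamma$ there is a non-zero polynomial $\mathcal Q$ such that $\mathcal Q(\partial_\rho)U$ and all its derivatives are $O(e^{-\gamma|\rho|})$. For $\gamma>2|\nu|$ define

$$
\langle U\rangle=\frac1{\mathcal Q(-2\nu)}\int d\rho\;e^{2\nu\cdot\rho}\,\mathcal Q(\partial_\rho)U . \tag{16}
$$

Two choices of $\mathcal Q$ agree, because each agrees with their product after integration by parts. So $\langle U\rangle$ is meromorphic in $\nu$. It equals the ordinary integral whenever $U$ and its derivatives are integrable against $e^{2\nu\cdot\rho}$. It vanishes whenever a non-zero polynomial in $\partial_\rho$ annihilates $U$, and in that case I will call $U$ *scaleless*.

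For a large integer $\Lambda$ consider the operator

$$
\mathcal P(\partial_\rho,\partial_\ell)=\prod_w\ \prod_{j=0}^{q\Lambda-1}\Big(\partial_w+\kappa_w+\frac jq\Big), \tag{17}
$$

where $w$ runs over all generators and $\partial_w$ is the derivative along $w$. In (14), the factors belonging to $w_i$ remove the first $q\Lambda$ Taylor coefficients of $\chi$ in its $i$-th argument. The other factors preserve this vanishing. Thus $\mathcal PF$ and its derivatives are $O(e^{-\gamma(|\rho|+\ell)})$, where $\gamma$ is as large as we please when $\Lambda$ is large.

For bounded $\ell$, the factors without $\partial_\ell$ already give this decay in $\rho$. So $J(\ell)=\langle F\rangle$ exists. A $\rho$ derivative of $F$ only changes the test function in (9), and is therefore integrable wherever (8) converges absolutely. By analytic continuation,

$$
I=C(\nu)\,J,\qquad C(\nu)=\prod_e\frac{2}{\Gamma(\nu_e)\tilde\psi(\nu_e)} . \tag{18}
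$$

### E. The Expansion to All Orders

For $w=(b,1)$ put $p_{b,j}=\kappa_w+j/q-2b\cdot\nu$. Let $\mathcal P_{b,j}$ be (17) with the factor labelled $(w,j)$ left out, and let $J_{b,j}=\mathcal P_{b,j}(-2\nu,\partial_\ell)J$. For generic $\nu$ the $p_{b,j}$ are distinct. Fix a desired order $v^{p_0}$ and take $\Lambda$ large. Lagrange interpolation and the bound on $\mathcal PF$ give

$$
J=\sum_{b,j}\frac{J_{b,j}}{\mathcal P_{b,j}(-2\nu,-p_{b,j})},\qquad
(\partial_\ell+p_{b,j})J_{b,j}=\int d\rho\,e^{2\nu\cdot\rho}\,\mathcal PF=O(v^{p_0+1}). \tag{19}
$$

If ${\rm Re}\,p_{b,j}>p_0$, the second equation gives $J_{b,j}=O(v^{p_0})$. For the remaining pairs $(b,j)$, which are finite in number and independent of $\Lambda$, it gives $J_{b,j}={\rm const}\cdot v^{p_{b,j}}+O(v^{p_0})$.

To find the constant, set $\rho=\hat\rho+b\ell$. In any cone, let $\lambda_w$ be the coordinate along $w$, or zero if $w$ is not a generator of that cone. Let $\lambda'$ be the sum of the other coordinates. Then $0\le\ell-\lambda_w\le\lambda'$ and $|\hat\rho|\le{\rm const}\cdot\lambda'$.

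The operator $\mathcal P_{b,j}$ removes the first $j$ Taylor coefficients along $w$ and the first $q\Lambda$ along every other generator. It follows that

$$
v^{-\kappa_w-j/q}\,\mathcal P_{b,j}F=O(e^{-\gamma|\hat\rho|})
$$

uniformly in $\ell$, and likewise for its derivatives. By (15), the left side tends pointwise to $\mathcal P_{b,j}(\partial,-\kappa_w-j/q-b\cdot\partial)F_{b,j}$. This polynomial in $\partial$ is non-zero, so $\langle F_{b,j}\rangle$ exists. Dominated convergence now yields

$$
\lim_{v\to0}v^{-p_{b,j}}J_{b,j}=\mathcal P_{b,j}(-2\nu,-p_{b,j})\,\langle F_{b,j}\rangle . \tag{20}
$$

Substituting in (19), we obtain

$$
I\sim\sum_bI_b,\qquad I_b=C(\nu)\sum_{j\ge0}v^{p_{b,j}}\langle F_{b,j}\rangle . \tag{21}
$$

Any rational $(b,1)$ can be made a generator by subdividing the cones. For generic $\nu$ an asymptotic expansion in these powers is unique, so a generator added in this way has $I_b=0$. We may therefore let (21) run over all rational $b$.

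At any given order, the estimates are locally uniform in $(\nu,d)$ away from finitely many hyperplanes. None of these has the form $d={\rm const}$. Move $\nu$ away from an integer point by $\delta$ in a generic direction, and put $d=4-2\epsilon$. A torus with $|\delta|\ll|\epsilon|\ll1$ misses the hyperplanes, so Cauchy's formula lets us take Laurent coefficients in (21) term by term.

### F. Back to Momentum Space

Along the ray $b$ we have $r_e\sim v^{-b_e}$. Choose $\tau_e=r_e^2$ just for the valence lines with $b_e>0$. Then $\tau_e\sim v^{-a_e}$, with

$$
a_e=\begin{cases}2b_e&\text{valence lines with }b_e>0,\\ b_e&\text{otherwise.}\end{cases} \tag{22}
$$

If $T$ is minimal for the weights $b_e$ and $T'$ for the weights $a_e$, no mild variable grows. If no damping variable grows either, (15) is the Taylor expansion of $\Phi$ in the variables that tend to zero.

Now take a region as defined in Section I C. A line $e$ on the fundamental cycle of $f$ carries $k_f$, so (3) gives $b_e\le b_f$ and $a_e\le a_f$. The tree of the region can thus serve as both $T$ and $T'$.

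By the bounds of Section II B we may expand under the integral sign. This expands $\mathcal N\prod_eh(\alpha_eD_e)$ at fixed rescaled loop momenta. By (10), each resulting term is the smeared Schwinger form of a term in the expanded momentum integrand. So $I_b$ in (21) is the contribution described in Section I C, and (16) specifies its analytic regularization. No separate prescription for pinches in the soft region is needed.

## III. Lecture III: Which Regions Survive

### A. Three Ways to Vanish

Fix any rational $b$ with $I_b\neq0$, and choose $\tau_e$, $T$ and $T'$ as in Section II F. Three rules constrain $b$.

**Rule 1: no damping variable grows.** Otherwise $F$ would fall faster than any power of $v$, and every $F_{b,j}$ would vanish. In particular, $b_e\le1$ on valence lines and on lines with ${\bf p}_e\ne0$, while $b_e\le0$ on massive non-valence lines.

For the second rule, look at the variables of $\Phi$ that stay fixed as $v\to0$. If such a variable is a ratio $r_e/r_f$ or $\tau_e/\tau_f$, I will say that it *ties* $e$ and $f$, in space or in time respectively. If it involves a single line, it *anchors* that line. An anchored line has $b_e=0$, $b_e=1$ or $a_e=2$.

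**Rule 2: every non-empty set $S$ of lines with $b_e\neq0$ contains a line that is anchored or is tied to a line outside $S$.** Otherwise, rescale $r_e\to c^{\,b_e}r_e$ for $e\in S$. This leaves all the fixed variables unchanged. Each $F_{b,j}$ is a finite sum of monomials times functions of the fixed variables. It is therefore annihilated by a polynomial in the generator of the rescaling, and is scaleless.

**Rule 3: there is no cycle on which the largest $a_e$ is positive and is attained only by valence lines, all pointing the same way around the cycle.** Physically, a slow heavy particle cannot travel backwards in time.

Suppose there were such a cycle, with largest value $a$. Let $c_e=\pm1$ give the orientations of its lines, with $c_e=1$ on those attaining $a$. In $Z$, shift $\omega_e\to\omega_e-i\xi c_e$ around the cycle. The real part of the exponent changes by $\xi^2\sum\alpha_e-2\xi\sum_{\rm val}c_e\mu_e\alpha_e$. With the best $\xi$, we bound $Z$ by a power of $v$ times

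$$
\exp\left[-\frac{\big(\sum_{\rm val}c_e\mu_e\alpha_e\big)^2}{\sum\alpha_e}\right]. \tag{23}
$$

The numerator is of order $v^{-2a}$, uniformly in the smearing variables. The denominator is smaller by a power of $v$, since every line of the cycle has $b_e<a$. So $F$ is exponentially small and $I_b=0$.

**Exercise 3.1.** Apply the three rules to the one-loop bubble with two valence lines. Show that only $b=(0,0)$ and $b=(1,1)$ survive.

### B. Powers of Two

Let $S$ be the set of lines for which $b_e$ is neither zero nor of the form $2^j$ with $j\in\mathbb Z$. A tie relates values of $b$ that are equal or differ by a factor of two, so no tie leaves $S$. No line of $S$ is anchored. By Rule 2, $S$ is empty.

Next let $S$ be the set of lines with $b_e>2$. By Rule 1 these are massless, and every other line has $a_e\le2$ and $b_e\le2$. Again there is no anchor and no tie to the outside. Hence every $b_e$ belongs to $\{0,2,1,\frac12,\frac14,\dots\}$. This is the auditor's infinite list, and we now show where it stops.

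For $x$ a power of two, let $A_x$ be the subgraph of lines with $a_e\le x$, and $B_x$ the subgraph of lines with $b_e\le x$. Both keep all vertices. By (22),

$$
\cdots\subset B_{x/2}\subset A_x\subset B_x\subset A_{2x}\subset\cdots . \tag{24}
$$

The lines of $B_x$ that are not in $A_x$ are valence lines. The valence lines of $A_x$ all belong to $B_{x/2}$.

Start with a spanning forest of the lines with $b_e=0$, and extend it successively through (24). The resulting tree is minimal for both $a$ and $b$. From now on it is both $T$ and $T'$.

Rule 3 has a useful consequence: *a path meets a component $H$ of $A_x$ in at most one segment, whose lines all belong to $H$.* If not, some piece of the path leaves $H$ on a line with $a_e>x$ and then returns. Closing that piece inside $H$ gives a forbidden cycle.

### C. Each New Scale Costs a Particle

The central step is the following.

*Let $x\le1$, and let $H$ be a component of $A_x$ containing a line with $b_e>0$. Then at least two components of $B_{x/2}$ inside $H$ touch the paths.*

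Suppose instead that all path vertices of $H$ lie in one component $C$ of $B_{x/2}$. If $H$ has no path vertices, let $C$ be any component inside $H$. A line of $B_x$ that touches $H$ without belonging to it is a valence line, so it can touch $H$ only in $C$. We apply Rule 2 to the set $S$ of lines of $H$ with $b_e>0$.

First consider a tie in time, or a tie in space with $b_e\le x/2$, that involves a line of $S$. Its fundamental cycle lies in $A_x$, and hence in $H$. Both tied lines are then in $S$.

Next consider a tie in space with $b_e=x$. Its cycle lies in $B_x$. Since $T$ contains a spanning tree of $C$, the cycle meets $C$ in at most one arc. The rest of the cycle contains both tied lines and has no inner vertex in $C$. It therefore cannot pass from a line of $H$ to a line outside $H$. Again both lines are in $S$.

Finally, the lines of $S$ have $0<a_e\le1$. The only possible anchor is a tree line with $b_e=x=1$ and ${\bf p}_e\neq0$. By Rule 1 the flow ${\bf p}$ vanishes outside $B_1$. A vertex of $H$ outside $C$ receives no external momentum, and all its lines in $B_1$ belong to $H$. After $C$ is shrunk to a point, ${\bf p}$ restricted to $H$ is therefore a conserved flow on a forest. Such a flow vanishes, so there is no anchor. This contradicts Rule 2 and proves the step.

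Let $n(H)$ be the number of paths that touch a subgraph $H$. A path meets a component $H$ of $A_x$ in a single segment, and that segment lies in $B_{x/2}$. So $n(H)$ is the sum of $n(C)$ over the components $C$ of $B_{x/2}$ inside $H$. Under the hypotheses of the step,

$$
n(H)\ge2,\qquad n(H)\ge n(C)+1\quad\text{for each such }C. \tag{25}
$$

### D. The End of the Proof

Let $f\notin T$ be a line with $b_f=x$, where $0<x\le1$. For $y=x,2x,\dots,1$, let $C_y$ be the component of $B_y$ containing $f$. For $y\ge2x$, let $H_y$ be the component of $A_y$ containing $f$.

First, $n(C_x)\ge2$. If $f$ is massless it lies in $A_x$, and this follows from (25). Otherwise $f$ is a valence line, by Rule 1. Shrink every component of $A_x$ to a point. The fundamental cycle of $f$ becomes a cycle of valence lines. Each path remains free of cycles, by the last paragraph of Section III B, so this cycle uses at least two paths.

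For $y\ge2x$, (25) gives $n(C_y)\ge n(H_y)\ge n(C_{y/2})+1$. Altogether,

$$
N\ge n(C_1)\ge2+\log_2(1/x),\qquad\text{that is,}\qquad x\ge2^{2-N}. \tag{26}
$$

The loop momentum on any $f\notin T$ scales as $(v^{a_f},v^{b_f})$. We have shown that it is hard, or light on a massless line, or potential on a valence line, and always within the ranges of (5).

It remains to check that this assignment of modes gives back the vector $b$. The relation $D_f\sim v^{2b_f}$ is immediate for $f\notin T$. For $e\in T$, the product $\alpha_eD_e$ stays bounded at fixed rescaled momenta. If it tended to zero identically, every $F_{b,j}$ would be a polynomial in $\alpha_e$, and hence scaleless. So $D_e\sim v^{2b_e}$ as well.

Every non-zero term of (21) is thus a region in the sense of Section I C. Together with Lecture II, this proves (6). For $N\geq2$, all exponents in (5) are integer multiples of $2^{2-N}$, which gives the last sentence of statement (i).

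### E. Graphs That Reach the Bound

Let $G_2$ be the one-loop bubble from $i_2$ to $o_2$. Obtain $G_N$ from $G_{N-1}$ by adding a *layer*, which consists of

- a bundle of $N-1$ valence lines from a new vertex $i_N$ to $i_{N-1}$, and another from $o_{N-1}$ to a new vertex $o_N$;
- a new path $i_N\to z_N\to o_N$;
- two massless lines joining $z_N$ to $i_{N-1}$ and $o_{N-1}$.

The graph (1) is $G_3$. Let $b^*$ be the region with $b_e=2^{j-N}$ on every line of layer $j$, where the bubble counts as layer 2.

*For $N\ge3$, no region other than $b^*$ can contribute and have a loop with $x=2^{2-N}$.* Indeed, such a loop saturates every inequality leading to (26). Every vertex of $G_N$ is on a path, so $H_1$ contains exactly two components of $B_{1/2}$. They are $C_{1/2}$, with $n=N-1$, and one other, with $n=1$.

Neither component contains $i_N$ or $o_N$, which lie on all $N$ paths. Since $H_1$ touches the last path, it contains $z_N$. The component of $z_N$ contains none of its neighbors, as any of them would raise $n$ to $N$. So the second component is $z_N$ alone, and $C_{1/2}\subset G_{N-1}$.

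Both massless lines at $z_N$ belong to $H_1$. If only one did, no cycle in $H_1$ would pass through it. Consider then the other lines of $H_1$ with $b_e>0$. Those with $b_e=1$ have both ends in $C_{1/2}$ and so have no ties in space. All remaining ties stay within this set, and there are no anchors, contrary to Rule 2.

Hence $i_{N-1}$ and $o_{N-1}$ lie in $C_{1/2}$. All lines of the outer layer have $b_e=1$, and by Section III B all valence lines of $G_{N-1}$ have $b_e\le1/2$. Repeat the argument inside $G_{N-1}$ with the levels halved. When only the bubble remains, one of its lines has $b_e=2^{2-N}$, and Rule 3 forces the same value on the other. So $b=b^*$.

At $d=4$ and $\nu_e=1$, every other region gives only even powers of $v^{2^{2-N}}$. An odd power from $b^*$ therefore cannot cancel.

### F. Calculating the Coefficient

Set $\mu_e=1/2$ on all valence lines, and $\Delta=v^2/4$. I will display the formulas at $d=4$ and $\nu_e=1$, and justify the divergent integrals afterwards. The leading valence propagator is $1/({\bf k}^2+i\omega+\Delta)$. In position space it vanishes for $t<0$, and for $t>0$ it equals $e^{-\Delta t}g_t({\bf x})$, with $g_t=(4\pi t)^{-3/2}e^{-{\bf x}^2/4t}$.

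Write the leading term of $b^*$ as $c_N(N\Delta)^{\sigma_N}$. For the bubble it is $\int dt\,(8\pi t)^{-3/2}e^{-2\Delta t}$, so

$$
c_2=-\frac1{8\sqrt2\,\pi},\qquad\sigma_2=\frac12 .
$$

All paths last the same time, so an energy $\omega$ flowing through $G_N$ replaces $N\Delta$ by $N\Delta+i\omega$. Inside $G_{N+1}$ this energy is of order $v$, and both $\Delta$ and the recoil energy drop out at leading order. The subgraph then acts as the factor $c_N(i\omega)^\sigma$, where $\sigma=\sigma_N$. Together with the two massless lines, it is seen by the outer valence lines as an instantaneous potential

$$
V(r)=c_N\int\frac{d\omega}{2\pi}\,(i\omega)^\sigma\left(\frac{e^{-|\omega|r}}{4\pi r}\right)^2
=\frac{c_N\cos(\pi\sigma/2)\,\Gamma(\sigma+1)}{2^{\sigma+5}\pi^3\,r^{\sigma+3}} . \tag{27}
$$

The outer valence lines on either side give

$$
\begin{aligned}
\phi(r)&=\int_0^\infty dt\,e^{-(N+1)\Delta t}\int d^3x\;g_t({\bf x})^Ng_t({\bf x}+{\bf r})\\
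&=\frac{2}{(N+1)^{3/2}(4\pi)^{3N/2}}\left(\frac{2(N+1)\Delta}{\zeta}\right)^{\beta}K_\beta(\zeta),
\end{aligned} \tag{28}
$$

where $\zeta=r\sqrt{N\Delta}$ and $\beta=3N/2-1$. The leading term for $G_{N+1}$ is $\int d^3r\,\phi^2V$. We use the formula [13]

$$
\int_0^\infty d\zeta\,\zeta^{s-1}K_\beta(\zeta)K_{\beta'}(\zeta)=\frac{2^{s-3}}{\Gamma(s)}\prod_{\pm,\pm}\Gamma\Big(\frac{s\pm\beta\pm\beta'}2\Big), \tag{29}
$$

which converges for ${\rm Re}\,s>|{\rm Re}\,\beta|+|{\rm Re}\,\beta'|$. Taking $s=-2\beta-\sigma$ gives

$$
\begin{aligned}
\sigma_{N+1}&=2\beta+\frac\sigma2=3N-2+\frac{\sigma}2,\\[4pt]
\frac{c_{N+1}}{c_N}&=\frac{4^{-\sigma}\cos(\pi\sigma/2)\,\Gamma(\sigma+1)}{(N+1)^3(4\pi)^{3N+2}}\Big(\frac N{N+1}\Big)^{\sigma/2}\,
\frac{\Gamma(-\frac\sigma2)\,\Gamma(-\beta-\frac\sigma2)^2\,\Gamma(-2\beta-\frac\sigma2)}{\Gamma(-2\beta-\sigma)} .
\end{aligned} \tag{30}
$$

Now for the justification. A valence line of index $\nu$ carries an extra factor $t^{\nu-1}/\Gamma(\nu)$. Give one line of the bubble the index 2, and one line in each bundle of $j$ lines the index $3j/2$. Then $\beta=0$ and $\sigma_N=-2^{1-N}$ at every step. The position-space integrand is positive and all the integrals converge, both at this point and for nearby $(\nu,d)$. There (16) is the ordinary integral, and it may be done in any order.

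For general $(\nu,d)$, the $\omega$ and $r$ integrals are both of the type (29). The answer is a product of elementary factors and gamma functions with arguments linear in $\nu$ and $d$. Equation (30) is its value at the physical point.

The recursion for $\sigma_N$ is solved by (7). Each $\sigma_N$ is positive and is not an integer, while $2\beta$ is an integer. So every factor in (30) is finite and non-zero. For $N\ge3$, the power $v^{2\sigma_N}$ is an odd power of $v^{2^{2-N}}$, which proves statement (iii). One step of (30) gives (2).

The first two new exponents are $\sigma_3=17/4$ and $\sigma_4=73/8$. Landau's rule of integer or half-integer exponents assumes a non-degenerate pinch and does not apply to these graphs. Other sources of higher roots are discussed in [14].

For statement (ii), replace the bubble by one more layer, wrapped around a single valence line of index $1/2$. Choose the bundle indices as above. The same convergent, positive recursion now starts from $\sigma_1=-1/2$. It gives a non-zero region with both light and potential loops at every $x$ from $1$ to $2^{2-N}$.

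The hard and ultrasoft modes already occur in the two-vertex graph with $N$ valence lines and one massless line. Their leading terms are, respectively, the graph at $v=0$ and a gamma function from the integral over its duration. Finally, the exponents in (21) depend on the indices through $b\cdot\nu$, so no region can stand in for another.

### G. Summary

Smearing the Schwinger parameters turned the hidden regions of the threshold expansion into ordinary scalings. Relations between distances and times then restricted the scaling exponents to powers of two. Because slow heavy particles move only forwards in time, each halving of the exponent requires one more particle. Two-body thresholds therefore have the four familiar modes at all orders, and $N$-body thresholds have the $2N$ modes of (5).

The proof was given below threshold. A current correlator, as a function of $v$, obeys a linear differential equation with regular singular points [15]. Near $v=0$ it is then a finite sum of powers and logarithms times convergent series. These must be the series found here, so for correlators the result continues above threshold.

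The proof does not cover annihilation graphs or exactly on-shell external heavy lines. It also treats one graph at a time. I have not determined whether, or at what order, the new modes survive in gauge-invariant sums such as the correlator of a triply heavy baryon current.
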